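\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\Nu}{\mathcal N}
\newcommand{\Hi}{\mathsf H}
\newcommand{\fl}{\mathfrak l}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Dispersal, oscillation, and instability of bending waves\\ in a cold galactic disc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Hunter--Toomre equation for small vertical displacements of a cold, razor-thin, self-gravitating disc, which is either isolated or placed in a rigid halo. The surface density vanishes at the edge like the $\alpha$-th power of the distance. Warps, the displacements with azimuthal number $m=1$, are almost periodic if $\alpha\le1$ and disperse up to a superposition of modes if $\alpha>1$. For a generic density with $\alpha>1$, no non-zero eigenvalue is embedded in the continuum for any $m\ge1$. A generic isolated disc with $\alpha>2$ has only finitely many warp modes.

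Hunter and Toomre proved in 1969 that isolated discs are stable for $m=0$ and $m=1$. We show that their theorem extends to no other $m$: there are isolated discs with decreasing density that have a growing mode for every $m\ge2$. For large $m$, instability is generic among discs with $\alpha>2$ and outwardly decreasing angular velocity.
\end{abstract}

\tableofcontents

\section{Introduction}

The outer parts of many disc galaxies are warped, and the persistence of these warps is an old problem of galactic dynamics. Lynden-Bell~\cite{LB} proposed that a warp is a normal mode in which self-gravity makes all parts of the disc precess together. Hunter and Toomre~\cite{HT} examined this proposal for a cold, razor-thin disc and reached two conclusions. First, such a disc is stable to bending with azimuthal number $m=0$ or $m=1$. Second, unless the edge is sharp the frequencies form a continuum, so that a warp should disperse.

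Each conclusion leaves a question open. The stability proof gives no information for $m\ge2$, where the energy is indefinite. And a continuum of frequencies does not by itself imply dispersal, because it may contain eigenvalues or singular continuous spectrum. The restoring force is nonlocal, so the arguments that exclude these for ordinary differential equations are not available.

In this work we answer the first question in the negative and the second for generic discs. The two are linked. For $m\ge2$ a differentially rotating disc traps waves of negative energy, and these must grow if they cannot form a mode inside the continuum.

We normalise the gravitational constant and the radius of the disc to $1$, and write $(r,\phi)$ for the polar coordinates of $x\in\R^2$. The surface density is
\begin{equation}\label{eq:Sigma}
\Sigma(r)=(1-r^2)_+^\alpha\,S(r^2),\qquad \alpha>0,\quad S\in C^\infty([0,1]),\quad S>0.
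\end{equation}
The stars move on circles with angular velocity $\Omega(r)>0$, where
\begin{equation}\label{eq:Omega}
\Omega^2=\Omega_h^2+\frac{\pa_r\Phi}{r},\qquad \Phi=-\Sigma*\frac1{|x|}.
\end{equation}
A rigid halo enters through its circular and vertical frequencies $\Omega_h$ and $\nu_h$. Their squares are fixed smooth functions of $r^2$ with $\nu_h^2\ge\Omega_h^2\ge0$. The disc is \emph{isolated} if both vanish. We denote by $\mathcal U_\alpha$ the set of positive $S$ for which $\Omega^2>0$ on $[0,1]$. It is open in the Fr\'echet space $C^\infty([0,1])$ and contains every $S$ for which $\Sigma$ is nonincreasing, see Lemma~\ref{L:steady}.

A small vertical displacement $h(t,x)$ obeys the \emph{Hunter--Toomre equation}~\cite{HT,SC,NT}
\begin{equation}\label{eq:HT}
(\pa_t+\Omega\,\pa_\phi)^2h+\K h+\nu_h^2h=0,\qquad
\K h(x):=\mathrm{p.v.}\!\int\Sigma(y)\,\frac{h(x)-h(y)}{|x-y|^3}\,dy.
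\end{equation}
We work in $H:=L^2(\Sigma\,dx)$ and define $\K$ through the closed form
\[
\E(h):=\frac12\iint\Sigma(x)\Sigma(y)\frac{|h(x)-h(y)|^2}{|x-y|^3}\,dx\,dy,\qquad \V:=\{h\in H\mid \E(h)<\infty\}.
\]
For $m\ge1$ let $H_m$ and $\V_m$ be the subspaces of functions with angular dependence $e^{im\phi}$. A \emph{mode} is a solution $e^{-i\omega t}h$, where $h\ne0$ lies in the kernel of the \emph{bending operator}
\begin{equation}\label{eq:L}
L_m(\omega):=\K+\nu_h^2-(\omega-m\Omega)^2\colon\ \V_m\to\V_m^*.
\end{equation}
We then call $\omega$ an \emph{eigenvalue}, and the mode is \emph{growing} if $\Im\omega>0$. The \emph{essential spectrum} $\sigma_{\rm ess}(L_m)$ consists of the $\omega\in\mathbb C$ for which $L_m(\omega)$ is not Fredholm.

For $\alpha>1$ we introduce the two frequencies of a star at the edge and two thresholds,
\begin{equation}\label{eq:mu}
\Omega_e:=\Omega(1),\qquad \mu:=\Big(\nu_h^2(1)+\int\frac{\Sigma(y)\,dy}{|e_1-y|^3}\Big)^{1/2},\qquad \omega_\pm:=m\Omega_e\pm\mu .
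\end{equation}
The interval $(\omega_-,\omega_+)$ is the \emph{gap}. A real eigenvalue outside $[\omega_-,\omega_+]$ is called \emph{embedded}.

\begin{definition}[Dispersal]
A \emph{warp} is a solution $h\in C(\R;\V_1)\cap C^1(\R;H_1)$ of~\eqref{eq:HT}. It is \emph{oscillatory} if it is a sum of modes with real frequencies that converges in $\V_1$ uniformly in $t$. It \emph{disperses} if
\[
\lim_{t\to\pm\infty}\|\Sigma h(t)\|_{L^2(\R^2)}=0.
\]
\end{definition}

The function $\Sigma h$ is the dipole density that generates the perturbation of the gravitational potential. A dispersing warp therefore leaves every smaller disc $\{r\le r_1\}$, $r_1<1$, and its potential decays. Our main results are the following.

\begin{theorem}[Oscillation vs.\ dispersal]\label{T:1}
Let $S\in\mathcal U_\alpha$.
\begin{enumerate}
\item[(a)] If $0<\alpha\le1$, then $\sigma_{\rm ess}(L_m)=\emptyset$ for all $m\ge1$. Every warp is oscillatory and no non-zero warp disperses.
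\item[(b)] If $\alpha>1$, then $\sigma_{\rm ess}(L_m)=\R\setminus(\omega_-,\omega_+)$ for all $m\ge1$. Every warp is the sum of an oscillatory and a dispersing warp, and the dispersing warps form a space of infinite dimension.
\item[(c)] If $\alpha>1$, there is a dense $G_\delta$ set $\mathcal G_\alpha\subset\mathcal U_\alpha$ such that for $S\in\mathcal G_\alpha$ and every $m\ge1$ there is no embedded eigenvalue $\omega\neq0$.
\item[(d)] If $\alpha>2$, the disc is isolated, and $S\in\mathcal G_\alpha$, then the oscillatory warps form a space of finite dimension.
\end{enumerate}
\end{theorem}

\begin{theorem}[Instability for $m\ge2$]\label{T:2}
Let $\alpha>2$.
\begin{enumerate}
\item[(a)] Let $S\in\mathcal G_\alpha$, and suppose that $\pa_r\Omega(1)<0$ and $\Omega>\Omega_e$ on $[0,1)$. Then there is a growing mode for every sufficiently large $m$.
\item[(b)] For isolated discs there is a non-empty open set $\mathcal O\subset\mathcal U_\alpha$, all of whose members have decreasing density, such that each $S\in\mathcal O\cap\mathcal G_\alpha$ has a growing mode for every $m\ge2$.
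\end{enumerate}
\end{theorem}

Genericity refers to the density alone. The halo is fixed and may be absent, and $\Omega$ changes with $\Sigma$ according to~\eqref{eq:Omega}. We do not decide whether a particular profile, such as $S\equiv1$, belongs to $\mathcal G_\alpha$, and we do not estimate the growth rates. The space in Theorem~\ref{T:1}(d) is never trivial, since it contains the rigid tilt $h=re^{i\phi}$.

The continuum in Theorem~\ref{T:1}(b) is the one found in~\cite{HT}. Its standard explanation~\cite{To,SC,Bi92,Se13} is that short bending waves have a group velocity proportional to $\Sigma$, so they never reach the edge if $\int^1dr/\Sigma=\infty$. This criterion gives the right answer for $\alpha\ne1$ but not for $\alpha=1$. In that case the integral in~\eqref{eq:mu} diverges and the spectrum is discrete. The absence of modes inside the continuum is usually inferred from the same picture, see for instance~\cite{SD}. To our knowledge neither this nor dispersal has been proved before. Modes in the gap are the basis of the warp model of Sparke and Casertano~\cite{SC}.

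The stability proof of~\cite{HT} for $m\le1$ is reproduced in~\cite[App.~C]{Bi24}, and it is given for discs in a halo by Nelson and Tremaine~\cite[Sc.~2.2]{NT}. Uniformly rotating discs are stable for all $m$~\cite{HT,NT}. The bending instabilities that we know of in the literature need an additional ingredient, such as counter-rotating stars~\cite{HT}, random motion~\cite{Se96}, or a responsive halo~\cite{BM,NT}. In Theorem~\ref{T:2} differential rotation is the only source of energy.

Several ideas in the proof have a history. Bending waves inside corotation are known to carry negative energy~\cite{BM,NT}, and the amplification of such waves across corotation is familiar from accretion discs~\cite{NGG}. For solitary waves, embedded eigenvalues of negative energy are known to become unstable under a Fermi golden rule condition~\cite{CPV}. The generic disappearance of embedded eigenvalues of Schr\"odinger operators was studied by Agmon, Herbst, and Skibsted~\cite{AHS}. In our problem the potential cannot be varied freely, and the main new step is to verify the golden rule condition for variations of $\Sigma$. Our edge estimates are of positive commutator type~\cite{Mo}, and the treatment of the singular spectrum follows the idea of subordinacy theory~\cite{GP}.

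The paper is organised as follows. Section~\ref{S:overview} outlines the argument. Section~\ref{S:operator} sets up the linear problem and determines the essential spectrum. Section~\ref{S:edge} contains the estimates at the edge, which are used in Section~\ref{S:embedded} to exclude embedded eigenvalues. Section~\ref{S:gap} deals with eigenvalues in the gap, and the main theorems are proved in Section~\ref{S:main}. Properties of the steady discs are established in Appendix~\ref{S:app}.

\section{An overview of the proof}\label{S:overview}

For $\alpha\le1$ a Hardy inequality shows that $\V$ embeds compactly in $H$. For $\alpha>1$ we set $s=-\log r$ and $f=r^{1/2}\Sigma h$. The mode equation becomes
\begin{equation}\label{eq:model}
\lambda_m(D)f=Vf\quad\text{for }s>0,\qquad f=0\quad\text{for }s<0 .
\end{equation}
Here $\lambda_m(D)$ is a Fourier multiplier that differs from $|D|$ by an operator of order $-1$. If $\omega$ lies inside the continuum, then $V\asymp s^{-\alpha}$ at the edge $s=0$.

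\textbf{Estimates at the edge (Section~\ref{S:edge}).}
We multiply~\eqref{eq:model} by $(w/V)\bar f'$ for a weight $w$. The right-hand side yields $\int w'|f|^2$. The left-hand side yields an integral operator which is small near the edge precisely because $\alpha>1$. A decreasing weight shows that eigenfunctions satisfy $Vf\in L^2$. An increasing weight allows us to construct a further solution $\psi\in L^2$ of~\eqref{eq:model} that is not an eigenfunction.

\textbf{Absence of embedded eigenvalues (Section~\ref{S:embedded}).}
If an embedded eigenfunction $v$ survives a change $\dot V$ of the potential, then $\int\dot Vv^2=\int\dot Vv\psi=0$. These are two conditions, and only one parameter, $\omega$, can be adjusted. We have to show that they are independent as conditions on the variation of $\Sigma$. Their dependence turns out to be an \emph{elliptic} equation for $\Sigma$. It therefore cannot occur if $\Sigma$ lies in $H^k$ but nowhere in $H^{k+1}$. We remove the eigenvalues near such rough discs and return to smooth ones by approximation.

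\textbf{Gap analysis (Section~\ref{S:gap}).}
In a frame that rotates with a pattern speed taken from the gap, the energy has finitely many negative directions. Pontryagin's theorem provides an invariant subspace of the same dimension on which the energy is non-positive. We show that the modes in the closed gap cannot fill this subspace. Hence there is an embedded or a non-real eigenvalue, and for generic discs only the second is possible.

\textbf{Dispersal (Section~\ref{S:main}).}
For $m=1$ the energy is positive in a suitable frame. The edge estimates show that the resolvent can blow up inside the continuum only at eigenvalues. This excludes singular continuous spectrum, and dispersal follows from the Riemann--Lebesgue lemma.

\section{Steady discs and the bending operator}\label{S:operator}

\subsection{Steady discs}

Let $\Lambda:=(-\Delta)^{1/2}$ on $\R^2$, so that $\Phi=-2\pi\Lambda^{-1}\Sigma$. For $\alpha>1$ we put
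\[
N:=\nu_h^2-2\pi\Lambda\Sigma=\nu_h^2-\Delta\Phi .
\]

\begin{lemma}\label{L:steady}
\begin{enumerate}
\item[(a)] $\pa_r\Phi/r\in C([0,1])$, and this function is positive if $\Sigma$ is nonincreasing.
\item[(b)] Let $\alpha>1$ and $S\in\mathcal U_\alpha$. Then $N\in C([0,1])$ and $N(1)=\mu^2$. For $j\le3$ the functions $(1-r)^j\pa_r^j\Omega$ and $(1-r)^j\pa_r^jN$ lie in $L^\infty(\frac12,1)$. If $\alpha>2$, then $\Omega,N\in C^1([0,1])$.
\item[(c)] If $\alpha>2$ and the disc is isolated, then $\mu>\Omega_e$ and $-\pa_rN(1)>2\mu|\pa_r\Omega(1)|$.
\end{enumerate}
The functions in (a) and (b) depend continuously on $S$ in the indicated spaces.
\end{lemma}

The proof is given in Appendix~\ref{S:app}.

\subsection{Energy and the first order system}\label{SS:energy}

We write $\fl_\omega[\cdot]$ for the quadratic form of $L_m(\omega)$. Let $\omega_*\in\R$ be such that $L_m(\omega_*)$ is invertible, and put $b:=m\Omega-\omega_*$. In terms of $X=(f,g)$ with $f=e^{i\omega_*t}h$ and $g=i\pa_tf$, equation~\eqref{eq:HT} reads
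\[
i\pa_tX=\A X,\qquad \A(f,g):=(g,\ L_m(\omega_*)f+2bg).
\]
We consider $\A$ with its maximal domain in $\mathcal X:=\V_m\times H_m$. The equation $(\A-z)(f,g)=(f_0,g_0)$ is equivalent to
\begin{equation}\label{eq:res}
g=zf+f_0,\qquad L_m(\omega_*+z)f=g_0+(z-2b)f_0 .
\end{equation}
In particular $\A^{-1}$ is bounded, and $z$ is an eigenvalue of $\A$ exactly when $\omega_*+z$ is an eigenvalue of $L_m$.

The \emph{energy} is the Hermitian form $[X,X]:=\fl_{\omega_*}[f]+\|g\|_H^2$. By~\eqref{eq:res},
\[
[\A^{-1}X,X]=2\Re\langle g,f\rangle_H-2\langle bf,f\rangle_H\in\R ,
\]
so $\A^{-1}$ is self-adjoint with respect to $[\cdot,\cdot]$. For real $z$ it follows that
\begin{equation}\label{eq:frame}
[X,X]-z[\A^{-1}X,X]=\fl_{\omega_*+z}[f]+\|g-zf\|_H^2 .
\end{equation}
An eigenvector $X=(f,(\omega-\omega_*)f)$ with real $\omega$ has energy
\begin{equation}\label{eq:krein}
[X,X]=2(\omega-\omega_*)\,\langle(\omega-m\Omega)f,f\rangle_H .
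\end{equation}

The next lemma is the stability argument of~\cite{HT}. We use the softened kernel $\mathsf K_\eps:=(|x-y|^2+\eps^2)^{-3/2}$, which is $2\pi/\eps$ times the Poisson kernel $P_\eps(x-y)$.

\begin{lemma}\label{L:pos}
For $m=1$ and $\omega_*:=\min_{[0,1]}\Omega$, the form $\fl_{\omega_*}$ is coercive on $\V_1$. Hence $[\cdot,\cdot]$ is an equivalent inner product on $\mathcal X$, for which $\A$ is self-adjoint.
\end{lemma}

\begin{proof}
Let $h=g(r)e^{i\phi}$, let $r'=|y|$, and let $\vartheta$ be the angle between $x$ and $y$. Since $\mathsf K_\eps$ decreases in $|\vartheta|$, we have $\int_{-\pi}^{\pi}\mathsf K_\eps\cos\vartheta\,d\vartheta\ge0$. Replace the kernel in $\E$ by the smaller $\mathsf K_\eps$, expand the square, and use $2\Re g(r)\bar g(r')\le\frac{r'}r|g(r)|^2+\frac r{r'}|g(r')|^2$. This gives
\[
\E(h)\ge\iint\Sigma(x)\Sigma(y)\,\mathsf K_\eps\Big(1-\frac{r'}r\cos\vartheta\Big)|h(x)|^2\,dx\,dy
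=\int\Sigma\,\frac{\pa_r(P_\eps*\Phi)}r\,|h|^2dx .
\]
The field $\nabla\Phi$ is bounded, uniformly continuous, and smooth near $0$, so the quotient tends to $\pa_r\Phi/r$ uniformly. Since $\nu_h^2\ge\Omega_h^2$, we obtain $\fl_{\omega_*}[h]\ge\langle\omega_*(2\Omega-\omega_*)h,h\rangle_H\ge\omega_*^2\|h\|_H^2$. We also have $\fl_{\omega_*}[h]\ge\E(h)-C\|h\|_H^2$, and the claim follows.
\end{proof}

\subsection{Sharp edges}

\begin{lemma}\label{L:sharp}
If $\alpha\le1$, the embedding $\V\subset H$ is compact.
\end{lemma}

\begin{proof}
Let $d_x:=1-|x|$ and $A\ge2$, and put
\[
n_1(x):=\int_{d_y>Ad_x}\frac{\Sigma(y)\,dy}{|x-y|^3},\qquad n_2(x):=\int_{d_y<d_x/A}\frac{\Sigma(y)\,dy}{|x-y|^3}.
\]
Integration over the angle gives, with constants independent of $A$,
\[
n_1(x)\ge c\int_{Ad_x}^{1/2}t^{\alpha-2}dt\quad\text{if }d_x<\tfrac1{4A},\qquad n_2(x)\le CA^{-\alpha-1}d_x^{\alpha-1}.
\]
The first integral is at least $c(Ad_x)^{\alpha-1}$. We can thus fix $A$ so that $n_1\ge4n_2$ for $d_x<1/(4A)$.

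Now integrate $|h(x)|^2\le2|h(x)-h(y)|^2+2|h(y)|^2$ against $\Sigma(x)\Sigma(y)|x-y|^{-3}$ over $\{d_y>Ad_x,\ d_x>\tau\}$. We find
\[
\int_{d_x>\tau}\Sigma\, n_1|h|^2\le4\E(h)+2\int_{d_x>\tau}\Sigma\, n_2|h|^2 .
\]
After absorbing the last term near the edge and letting $\tau\to0$, we have $\int\Sigma\,n_1|h|^2\le C\|h\|_\V^2$. Because $\alpha\le1$, $n_1\to\infty$ at the edge. On each smaller disc $\|h\|_\V$ controls the $H^{1/2}$ norm, and Rellich's theorem completes the proof.
\end{proof}

\subsection{Soft edges and the essential spectrum}

From here to the end of Section~\ref{S:gap} we assume $\alpha>1$. Let $\Lambda_\eps:=(1-e^{-\eps\Lambda})/\eps$. Then
\[
\int\mathsf K_\eps\Sigma(y)(h(x)-h(y))\,dy=2\pi\big(\Lambda_\eps(\Sigma h)-h\Lambda_\eps\Sigma\big)(x).
\]
As $\eps\to0$, the symbol of $\Lambda_\eps$ increases to $|\xi|$, and $\Lambda_\eps\Sigma\to\Lambda\Sigma$ uniformly. By monotone convergence,
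\begin{equation}\label{eq:EL}
\E(h)+\|\nu_hh\|_H^2=2\pi\|\Lambda^{1/2}(\Sigma h)\|_{L^2}^2+\langle Nh,h\rangle_H,\qquad h\in H.
\end{equation}

Put $s:=-\log r$ and $D:=-i\pa_s$. Logarithmic spirals diagonalise $\Lambda$, see Kalnajs~\cite{Ka}. For $m\ge0$,
\begin{equation}\label{eq:kalnajs}
\Lambda\big(r^{-1/2}f(s)e^{im\phi}\big)=r^{-3/2}\big(\lambda_m(D)f\big)e^{im\phi},\qquad
\lambda_m(\xi)=2\left|\frac{\Gamma(\frac34+\frac{m+i\xi}2)}{\Gamma(\frac14+\frac{m+i\xi}2)}\right|^2 .
\end{equation}
By Stirling's formula, $\lambda_m$ is a positive elliptic symbol of order $1$, and $\lambda_m(\xi)-|\xi|$ is a symbol of order $-1$ for $|\xi|\ge1$. Moreover $\lambda_m(\xi)\le C(m+|\xi|)$ uniformly in $m\ge1$. Writing the kernel of $\Lambda$ in the new variables gives
\begin{equation}\label{eq:kernel}
\begin{gathered}
\lambda_m(D)f(s)=\lambda_m(0)f(s)+\mathrm{p.v.}\!\int\mathsf k_m(s-t)\big(f(s)-f(t)\big)dt,\\
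\mathsf k_m(s)=\frac1{2\pi}\int_0^{2\pi}\frac{\cos m\phi\;d\phi}{(2\cosh s-2\cos\phi)^{3/2}} .
\end{gathered}
\end{equation}
Thus $|\mathsf k_m|\le\mathsf k_0\le C\mathsf k_*$, where $\mathsf k_*(s):=s^{-2}$ for $|s|\le1$ and $\mathsf k_*(s):=e^{-3|s|/2}$ otherwise.

We identify $h\in H_m$ with the function $f$ given by $\Sigma h=r^{-1/2}f(s)e^{im\phi}$, and we drop a common factor $4\pi^2$ from all forms. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\R)$, and $L^2_+$ for the subspace of functions that vanish for $s<0$. Primes denote $s$-derivatives. By~\eqref{eq:EL} and~\eqref{eq:kalnajs},
\begin{gather}
\|f\|_H^2=\int_0^\infty\varrho|f|^2ds,\qquad \V_m=\{f\in L_+^2\cap H^{1/2}(\R)\mid \|f\|_H<\infty\},\qquad \varrho:=\frac r{2\pi\Sigma},\notag\\
L_m(\omega)=\lambda_m(D)-V,\qquad V:=\varrho\, W_\omega,\qquad W_\omega:=(\omega-m\Omega)^2-N.\label{eq:V}
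\end{gather}
We have $\varrho\asymp\varrho_0$, where $\varrho_0:=s^{-\alpha}$ for $s\le1$ and $\varrho_0:=e^{1-s}$ for $s\ge1$. The value of $W_\omega$ at the edge is $W_e:=(\omega-m\Omega_e)^2-\mu^2$.

For $f\in L^2_+\cap H^{1/2}(\R)$, interpolation between $L^2(0,\infty)$ and $H^1_0(0,\infty)$ and Hardy's inequality give
\begin{equation}\label{eq:hardy}
\int_0^\infty\frac{|f|^2}s\,ds\le C\|f\|^2_{H^{1/2}},\qquad \|\beta f\|_{H^{1/2}}\le C\sup_{s>0}\big(|\beta|+|s\beta'|\big)\|f\|_{H^{1/2}} .
\end{equation}
The second bound allows us to cut off near $s=0$, so $C_c^\infty(0,\infty)$ is dense in $\V_m$. By Rellich's theorem and the decay of $\varrho$ at infinity,
\begin{equation}\label{eq:cpt}
\textstyle\int\varrho\beta|f|^2\text{ is a compact form on }\V_m\text{ if $\beta$ is bounded and }\lim_{s\to0}\beta(s)=0.
\end{equation}

\begin{lemma}[Essential spectrum]\label{L:ess}
We have $\sigma_{\rm ess}(L_m)=\R\setminus(\omega_-,\omega_+)$. Outside this set $L_m(\omega)$ is invertible except at isolated eigenvalues. For $\omega$ in the gap, $\fl_\omega$ is the sum of a coercive and a compact form.
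\end{lemma}

\begin{proof}
By~\eqref{eq:cpt}, $\fl_\omega$ differs from $\langle\lambda_m(D)f,f\rangle-W_e\|f\|_H^2$ by a compact form. If $W_e\notin[0,\infty)$, a unimodular multiple of the latter form has coercive real part, so $L_m(\omega)$ is Fredholm of index $0$. These $\omega$ form the complement of $\R\setminus(\omega_-,\omega_+)$, which is connected. As $L_m(iT)$ is invertible for large $T$, the analytic Fredholm theorem applies there.

Let $W_e>0$ and $0\ne g\in C_c^\infty(0,1)$. For $\eta\to0$ put $\xi_0:=W_e\varrho(\eta)\asymp\eta^{-\alpha}$ and $l:=\eta^{(1+\alpha)/2}$, so that $\xi_0^{-1}\ll l\ll\eta$. The function $f:=g((s-\eta)/l)e^{i\xi_0s}$ satisfies $\|f\|_H\asymp\xi_0^{1/2}\|f\|$. Since $|\lambda_m(\xi)-\xi_0|\le|\xi-\xi_0|+C$, we have
\[
\|(\lambda_m(D)-\xi_0)f\|_{H^{-1/2}}\le C\xi_0^{-1/2}l^{-1}\|f\|=o(\|f\|_H).
\]
Also $\xi_0/\varrho-W_\omega\to0$ uniformly on the support of $f$. Thus $f/\|f\|_{\V_m}$ tends weakly to $0$ while its image under $L_m(\omega)$ tends strongly to $0$, and $L_m(\omega)$ is not Fredholm. The thresholds are included because the essential spectrum is closed.
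\end{proof}

\section{Estimates at the edge}\label{S:edge}

We fix $m$ and write $\lambda:=\lambda_m(D)$ and $\ell:=\lambda-|D|$. The operator $\ell$ is bounded from $L^2$ to $H^1$. We also fix a smooth nonincreasing $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$, and put $\chi_\tau(s):=\chi(s/\tau)$.

\begin{definition}
A continuous function $V\colon(0,\infty)\to\R$ is \emph{admissible with constant} $C_0\ge1$ if $|V|\le C_0\varrho_0$, and if on $(0,1/C_0)$ it is smooth with
\[
V\ge s^{-\alpha}/C_0,\qquad |V^{(j)}|\le C_0s^{-\alpha-j}\quad\text{for } j\le3.
\]
We then set $T:=\lambda-V$ and
\[
\Nu^\sharp:=\{f\in L^2_+\mid Tf=0\text{ in }\mathcal D'(0,\infty)\},\qquad \Nu:=\Nu^\sharp\cap\V_m .
\]
\end{definition}

By Lemma~\ref{L:steady}, the potential~\eqref{eq:V} is admissible for real $\omega\notin[\omega_-,\omega_+]$, locally uniformly in $(\omega,S)$, and then $\Nu=\ker L_m(\omega)$. In this section $V$ is any admissible potential. Constants depend only on $\alpha$, $m$, and $C_0$, unless a subscript indicates otherwise.

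\subsection{Compactness and Green's identity}

\begin{lemma}\label{L:compact}
Let $(f_n)$ be bounded in $L^2_+$. Suppose that $|\lambda f_n|\le C\varrho_0|f_n|+|F_n|$ on $(\eta_n,\infty)$, where $\eta_n\to0$ and $(F_n)$ is precompact in $L^2$. If $\int_0^1s^{-\gamma}|f_n|^2$ is bounded for some $\gamma>0$, then $(f_n)$ is precompact in $L^2$.
\end{lemma}

\begin{proof}
The symbol $\lambda_m$ is Lipschitz, so $\|[\lambda,\chi_\tau]\|_{L^2\to L^2}\le C/\tau$. Since $\lambda_m(\xi)\ge c(1+|\xi|)$,
\[
\|(1-\chi_\tau)f_n\|_{H^1}\le C\|(1-\chi_\tau)\lambda f_n\|+C\tau^{-1}\|f_n\| .
\]
For small $\tau$ this gives local compactness in $(0,\infty)$, and for large $\tau$ it shows that the tails at infinity are uniformly small. The weighted bound controls the tails at $0$.
\end{proof}

The same commutator argument shows that $f\in L^2$ lies in $H^1_{\rm loc}$ wherever $\lambda f\in L^2_{\rm loc}$.

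\begin{lemma}\label{L:green}
Let $\mathcal D_0:=\{v\in L^2_+\cap H^1(\R)\mid\varrho_0v\in L^2\}$.
\begin{enumerate}
\item[(a)] If $v\in\Nu^\sharp$ and $\varrho_0v\in L^2$, then $v\in\mathcal D_0\cap\Nu$ and $\|v\|_{H^1}\le C(\|v\|+\|\varrho_0v\|)$.
\item[(b)] If $v\in\mathcal D_0$, $\psi\in L^2_+$, and $T\psi\in L^2(0,\infty)$, then $\langle T\psi,v\rangle=\langle\psi,Tv\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $s>0$ we have $\lambda v=Vv\in L^2$. On $s<0$, formula~\eqref{eq:kernel} and Minkowski's inequality bound the $L^2$ norm of $\lambda v$ by $C\int t^{-3/2}|v(t)|\,dt\le C(\|v\|+\|\varrho_0v\|)$. As $\lambda v\in H^{-1}(\R)$, it follows that $\lambda v=F+c\delta_0$ with $F\in L^2$. The function $\lambda^{-1}\delta_0$ is logarithmically unbounded on both sides of $0$, whereas $\lambda^{-1}F$ is bounded and $v=0$ for $s<0$. Hence $c=0$.

(b) By Hardy's inequality and mollification, $C_c^\infty(0,\infty)$ is dense in $\mathcal D_0$ for the norm $\|v\|_{H^1}+\|\varrho_0v\|$. Both sides of the identity are continuous in this norm.
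\end{proof}

\subsection{A weighted identity}

For a real function $a$ of class $C^3$ we put
\begin{equation}\label{eq:kappa}
\begin{split}
\kappa_a(s,t)&:=\pa_s\pa_t\frac{a(s)-a(t)}{s-t}=\frac{a'(s)+a'(t)}{(s-t)^2}-2\,\frac{a(s)-a(t)}{(s-t)^3}\\
&\phantom{:}=\int_0^1\vartheta(1-\vartheta)\,a'''(\vartheta s+(1-\vartheta)t)\,d\vartheta .
\end{split}
\end{equation}

\begin{lemma}\label{L:identity}
Let $w\in C_c^\infty(0,1/C_0)$ be real and $a:=w/V$. If $f\in L^2_+$ and $Tf\in L^2$ near the support of $w$, then
\begin{equation}\label{eq:identity}
-\int w'|f|^2=\frac1\pi\iint\kappa_a(s,t)f(t)\bar f(s)\,ds\,dt-2\Re\int a\,(Tf-\ell f)\,\bar f' .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Hi$ be the Hilbert transform, with symbol $-i\operatorname{sgn}\xi$ and kernel $1/(\pi(s-t))$. Then $|D|=\Hi\pa_s$. For a Schwartz function $f$, two integrations by parts give
\[
2\Re\int a\,(|D|f)\bar f'=\langle[a,\Hi]f',f'\rangle=\frac1\pi\iint\kappa_a(s,t)f(t)\bar f(s)\,ds\,dt .
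\]
Since $\kappa_a\in L^2(\R^2)$, the identity between the outer terms extends to all $f\in L^2$ that are $H^1$ near the support of $a$. Now insert $|D|f=Vf+Tf-\ell f$.
\end{proof}

Let $p:=2\alpha-\frac12$, $q:=\frac12\min\{1,\alpha-1\}$, and $0<\eta\le\delta<1/(2C_0)$. We use two pairs of weights:
\[
\text{(A)}\quad\mathsf w=(s+\eta)^{-p},\quad\varphi^2=s^{q-1}(s+\eta)^{-p-q};\qquad\qquad
\text{(B)}\quad\mathsf w=s^{1/2},\quad\varphi^2=s^{-1/2}.
\]

\begin{lemma}\label{L:error}
Let $0\le s_0<\delta$. Let $w$ be smooth on $(s_0,\infty)$, vanish for $s\ge2\delta$, and satisfy $|w^{(j)}|\le Cs^{-j}\mathsf w$ for $j\le3$. Let $a:=w/V$, let $f\in L^2$ vanish for $s<s_0$, and let $F\in H^1(\R)$. With $Y:=\|\varphi f\|_{L^2(0,2\delta)}$ we have
\[
\iint|\kappa_a(s,t)f(s)f(t)|\,ds\,dt+\int|(aF)'f|\le C\delta^{\alpha-1}Y^2+C_\delta Y\big(\|f\|+\|F\|_{H^1}\big).
\]
The constants do not depend on $\eta$ or $s_0$.
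\end{lemma}

\begin{proof}
We have $|a^{(j)}|\le Cs^{\alpha-j}\mathsf w$. Use the last expression in~\eqref{eq:kappa} when $\frac12\le s/t\le2$, and the preceding one otherwise. By the symmetry of $\kappa_a$, the left-hand side of the claim is at most
\[
C\int_0^{2\delta}B(s)\,|\varphi f|(s)\Big(\int_0^\infty\frac{|f(t)|\,dt}{(s+t)^2}+|F(s)|+s|F'(s)|\Big)ds,\qquad B:=\frac{s^{\alpha-1}\mathsf w}\varphi .
\]
In case (A), $B=s^{\alpha-(1+q)/2}(s+\eta)^{(q-p)/2}\le s^{-1/4}$. In case (B), $B=s^{\alpha-1/4}$. In both cases $B\in L^2(0,1)$ and $sB\le1$, which takes care of the terms with $F$ and of the range $t>2\delta$.

It remains to show that $k(s,t):=B(s)\varphi(t)^{-1}(s+t)^{-2}$ has norm at most $C\delta^{\alpha-1}$ in $L^2((0,2\delta)^2)$. In case (B), $k\le(s+t)^{\alpha-2}$. In case (A) we use $(t+\eta)/(s+\eta)\le\max\{1,t/s\}$ and $t+\eta\le3\delta$ to get
\[
k\le C\delta^q\max\{1,t/s\}^{\frac{p-q}2}\,\frac{s^{\alpha-\frac{1+q}2}\,t^{\frac{1-q}2}}{(s+t)^{2}}\le C\delta^q\,s^{-1/4}(s+t)^{\alpha-q-7/4}.
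\]
Both bounds suffice, because $\alpha-1>q>0$.
\end{proof}

\subsection{Decay of eigenfunctions and an additional solution}

\begin{prop}\label{P:decay}
There is $\delta>0$ with the following property. Let $f\in\V_m$ satisfy $Tf=F+\beta Vf$ on $(0,1/C_0)$, where $F\in H^1(\R)$ and $\beta$ is a complex function with $|\beta|+|s\beta'|\le\eps$. Then, for $0<\eta\le\delta$,
\begin{equation}\label{eq:decay}
\int_0^\delta s^{q-1}(s+\eta)^{-p-q}|f|^2ds\le C\big(\|f\|^2+\|F\|_{H^1}^2\big)+C_\eta\,\eps\,\|f\|_{H^{1/2}}^2 .
\end{equation}
\end{prop}

\begin{proof}
Take the weights (A). The function $w_\eta(s):=\int_s^\infty\varphi^2$ satisfies $|w_\eta^{(j)}|\le Cs^{-j}\mathsf w$. So does $w:=(1-\chi_\tau)\chi_\delta w_\eta$, uniformly in $\delta$ and $\tau<\delta/2$. We insert $w$ into~\eqref{eq:identity}.

On the left, the term containing $\chi_\delta'$ is non-negative. The term containing $\chi_\tau'$ is bounded by $C_\eta\int_0^{2\tau}|f|^2/s$, which tends to $0$ with $\tau$ by~\eqref{eq:hardy}. On the right, again by~\eqref{eq:hardy},
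\[
\Big|\int w\beta f\bar f'\Big|\le\|w\beta f\|_{H^{1/2}}\|f\|_{H^{1/2}}\le C_\eta\eps\|f\|^2_{H^{1/2}} .
\]
In the term containing $F-\ell f$ we integrate by parts, and then we apply Lemma~\ref{L:error}. As $\tau\to0$ we obtain
\[
\int_0^\delta\varphi^2|f|^2\le C\delta^{\alpha-1}Y^2+C_\delta Y\big(\|f\|+\|F\|_{H^1}\big)+C_\eta\eps\|f\|^2_{H^{1/2}} .
\]
Here $Y$ is finite by~\eqref{eq:hardy}, and $Y^2\le\int_0^\delta\varphi^2|f|^2+C_\delta\|f\|^2$. For small $\delta$ the terms with $Y$ can be absorbed.
\end{proof}

\begin{corollary}\label{C:eigen}
The space $\Nu$ is finite-dimensional and contained in $\mathcal D_0$, and
\[
\int_0^1s^{-2\alpha-1/2}|v|^2ds+\|v\|^2_{H^1}\le C\|v\|^2,\qquad v\in\Nu .
\]
Suppose that $V_n$ are admissible with a common constant, that $(V_n-V)/\varrho_0\to0$ uniformly, and that $v_n\in\Nu(V_n)$ with $\|v_n\|=1$. Then, along a subsequence, $v_n\to v\in\Nu(V)$ in $\V_m$ and $\varrho_0v_n\to\varrho_0v$ in $L^2$.
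\end{corollary}

\begin{proof}
For the estimate, let $\eta\to0$ in~\eqref{eq:decay} with $F=\beta=0$ and apply Lemma~\ref{L:green}(a). Lemma~\ref{L:compact} then shows that $\dim\Nu<\infty$ and that a subsequence of $(v_n)$ converges in $L^2$. The estimate upgrades this to the stated convergence.
\end{proof}

\begin{prop}\label{P:extra}
There is a real $\psi\in\Nu^\sharp$ which is orthogonal to $\Nu$ in $L^2$ and satisfies $\|\psi\|=1$ and $\int_0^1s^{-1/2}\psi^2\,ds\le C$.
\end{prop}

\begin{proof}
\emph{Step 1. Truncated problems.}
Let $\Pi$ be the orthogonal projection of $L^2$ onto $\Nu$. For $\eta>0$ consider the real functions in $H^{1/2}(\R)$ that vanish for $s<\eta$, with squared norm $\langle\lambda f,f\rangle$. On this space the form $\int Vf^2-\|\Pi f\|^2$ is compact. Let $\gamma_1(\eta)\ge\gamma_2(\eta)\ge\dots$ be its max-min values. They tend to $0$ for fixed $\eta$. Translation to a fixed half-line shows that each of them is continuous in $\eta$.

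Test the form on $g(\cdot/\eta)$, with $g$ in an $n$-dimensional subspace of $C_c^\infty(1,2)$. This gives $\gamma_n(\eta)\ge c_n\eta^{1-\alpha}\to\infty$ as $\eta\to0$. So the value $1$ is attained for arbitrarily small $\eta$. We obtain $\eta_j\to0$ and real $\psi_j\in H^{1/2}(\R)$ with
\[
\|\psi_j\|=1,\qquad\psi_j=0\ \text{ for }s<\eta_j,\qquad T\psi_j=-\Pi\psi_j\ \text{ for }s>\eta_j .
\]

\emph{Step 2. A uniform bound.}
Fix a large $j$. For $s>\eta_j$ let $w:=\chi_\delta(s)(s^{1/2}-\eta_j^{1/2})$ and $a:=w/V$. Put $F:=-\Pi\psi_j-\ell\psi_j$, so that $\|F\|_{H^1}\le C$ by Corollary~\ref{C:eigen}. We claim that
\begin{equation}\label{eq:trunc}
-\int w'\psi_j^2=\frac1\pi\iint\kappa_a(s,t)\psi_j(s)\psi_j(t)\,ds\,dt+2\int(aF)'\psi_j .
\end{equation}
By Lemma~\ref{L:identity} this holds with $w$ replaced by $(1-\chi_\tau(s-\eta_j))w$. Since $w(\eta_j)=0$, the single integrals converge as $\tau\to0$ by dominated convergence. The function $a_\tau:=\chi_\tau(s-\eta_j)a$ satisfies $|a_\tau^{(i)}|\le C_j(s-\eta_j)^{1-i}$ for $i\le3$. Hence $|\kappa_{a_\tau}|\le C_j(s+t-2\eta_j)^{-2}$ for $s,t>\eta_j$, and $\kappa_{a_\tau}\to0$ pointwise. By Hilbert's inequality and~\eqref{eq:hardy},
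\[
\iint\frac{|\psi_j(s)\psi_j(t)|}{(s+t-2\eta_j)^2}\,ds\,dt\le C\int\frac{\psi_j^2\,ds}{s-\eta_j}<\infty .
\]
So the double integral converges as well, which proves~\eqref{eq:trunc}.

Now $w'=\frac12s^{-1/2}$ on $(\eta_j,\delta)$ and $|w'|\le C_\delta$ for $s\ge\delta$. Lemma~\ref{L:error}, with the weights (B) and small $\delta$, gives $\int_0^1s^{-1/2}\psi_j^2\le C$.

\emph{Step 3. The limit.}
By Lemma~\ref{L:compact}, a subsequence converges in $L^2$ to some $\psi$. It has norm $1$, obeys the same bound, and solves $T\psi=-\Pi\psi$ on $(0,\infty)$. Lemma~\ref{L:green}(b) gives $-\|\Pi\psi\|^2=\langle\psi,T\Pi\psi\rangle=0$. Thus $\psi\perp\Nu$ and $T\psi=0$.
\end{proof}

\section{Absence of embedded eigenvalues}\label{S:embedded}

Fix $m,n\ge1$. Let $Z$ be the set of pairs $(\omega,\Sigma)$ with $\omega\in\R$,
\[
1/n\le|\omega|\le n,\qquad W_e\ge1/n,\qquad\text{and}\qquad\Nu\ne\{0\}.
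\]
Let $\mathcal B_{m,n}$ be the set of densities that occur in $Z$. The aim of this section is the following result.

\begin{theorem}\label{T:generic}
The set of $S\in\mathcal U_\alpha$ with $\Sigma\in\mathcal B_{m,n}$ is closed and nowhere dense in $\mathcal U_\alpha$.
\end{theorem}

The proof passes through discs of finite regularity. Let $J$ be the interval $\frac14<r<\frac12$, let $k\ge3$, and let $\Sigma_*$ correspond to a point of $\mathcal U_\alpha$. We admit in $Z$ and $\mathcal B_{m,n}$ also the densities $\Sigma=\Sigma_*+\zeta$, where $\zeta$ is a small radial $H^k$ function supported in $\bar J$. We call such a density \emph{rough} if it belongs to $H^{k+1}$ on no subinterval of $J$.

Formulas~\eqref{eq:Omega} and~\eqref{eq:V} still define $V$. Since $\Lambda^{\pm1}\zeta$ is smooth outside $\bar J$, this potential is admissible when $W_e>0$, locally uniformly in $(\omega,\zeta)$. The map $(\omega,\zeta)\mapsto V/\varrho_0\in L^\infty$ is continuously differentiable. The derivative of $V$ with respect to the density, in the direction $\zeta$, is
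\begin{equation}\label{eq:Vdot}
\dot V[\zeta]=\varrho\Big(2\pi\Lambda\zeta+2\pi c\,\pa_r\Lambda^{-1}\zeta-\frac{W_\omega}\Sigma\zeta\Big),\qquad c:=\frac{m(\omega-m\Omega)}{r\Omega}.
\end{equation}
All coefficients are real, and in this section $\Nu$ and $\Nu^\sharp$ denote the spaces of real solutions.

\begin{lemma}[Non-degeneracy of rough discs]\label{L:rough}
Let $\Sigma$ be rough and $(\omega,\Sigma)\in Z$. For all non-zero $f_1\in\Nu$ and $f_2\in\Nu^\sharp$ there is $\zeta\in C_c^\infty(J)$ with $\int f_1f_2\dot V[\zeta]\,ds\neq0$.
\end{lemma}

\begin{proof}
Suppose that the integral vanishes for all $\zeta$. Put
\[
\sigma:=r^{1/2}\Sigma,\qquad h_i:=f_i/\sigma,\qquad P:=h_1h_2,\qquad Q:=(\omega-m\Omega)^2-\nu_h^2 .
\]
On the harmonic $e^{ij\phi}$, the operator $\K h=2\pi(\Lambda(\Sigma h)-h\Lambda\Sigma)$ acts by
\[
\K_jh=2\pi r^{-3/2}\big(\lambda_j(D)(\sigma h)-h\,\lambda_0(D)\sigma\big),
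\]
and $Tf_i=0$ means $\K_mh_i=Qh_i$. Since $(1+\varrho_0)f_1f_2\in L^1(ds)$, the functions $\Sigma P$ and $c\Sigma P$ are integrable on $\R^2$. We move the operators in~\eqref{eq:Vdot} onto them and obtain
\begin{equation}\label{eq:deg}
\K_0P-QP=2\pi\Lambda^{-1}\operatorname{div}(c\Sigma P\,e_r)\qquad\text{on }J.
\end{equation}
We show that this equation forces $\Sigma$ to gain a derivative.

All operators below have kernels that are smooth off the diagonal. To study regularity near a point of $J$ we may therefore multiply their arguments by cut-off functions, and we do so without changing notation. Sobolev spaces are understood locally in $J$ and in the variable $s$. We use that $(1+|\xi|)\hat g\in L^1$ for $g\in H^2(\R)$.

\emph{Step 1. $h_1,h_2\in H^{k+1}$.}
We have $\Omega,Q,c\in H^k$ and $V\in H^{k-1}$. Elliptic regularity for $\lambda f_i=Vf_i$ gives $f_i,h_i\in H^k$. Let
\[
\mathcal C(h):=|D|(\sigma h)-h|D|\sigma .
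\]
Since $\lambda_j(D)-|D|$ has order $-1$, the difference $\K_jh-2\pi r^{-3/2}\mathcal C(h)$ lies in $H^k$ if $h\in H^k$, and in $H^{k+1}$ if $h\in H^{k+1}$. In particular $\mathcal C(h_i)\in H^k$.

As a bilinear operator in $(\sigma,h)$, the expression $\mathcal C(h)-\sigma|D|h$ has the symbol $|\xi+\xi_1|-|\xi|-|\xi_1|$. Its modulus is at most $2\min\{|\xi|,|\xi_1|\}$, so by Young's inequality the operator maps $H^k\times H^k$ to $H^k$. Hence $|D|h_i\in H^k$.

\emph{Step 2. A product rule.}
As a trilinear operator in $(\sigma,h_1,h_2)$, the expression $\mathcal C(h_1h_2)-h_1\mathcal C(h_2)-h_2\mathcal C(h_1)$ has the symbol
\[
|\xi+\xi_1+\xi_2|-|\xi+\xi_1|-|\xi+\xi_2|+|\xi| .
\]
Its modulus is at most $2\min\{|\xi_1|,|\xi_2|\}$, and it vanishes unless $|\xi|\le|\xi_1|+|\xi_2|$. On its support the output frequency is thus at most $4\max\{|\xi_1|,|\xi_2|\}$. By Step~1 and Young's inequality the expression lies in $H^{k+1}$. Consequently
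\begin{equation}\label{eq:product}
\K_0P\equiv h_1\K_mh_2+h_2\K_mh_1=2QP\pmod{H^{k+1}}.
\end{equation}

\emph{Step 3. The leading singularity.}
By~\eqref{eq:kalnajs}, the operators $\pa_r\Lambda^{-1}$ and $\Lambda^{-1}\operatorname{div}(\,\cdot\,e_r)$ on radial functions equal $\Hi$ up to operators of order $-1$. Hence~\eqref{eq:Omega}, \eqref{eq:deg}, and~\eqref{eq:product} give
\begin{equation}\label{eq:two}
\Omega^2\equiv-\frac{2\pi}r\Hi\Sigma,\qquad QP\equiv2\pi\Hi(c\Sigma P)\pmod{H^{k+1}}.
\end{equation}
Let $\Theta:=\pa_s^k\Sigma\in L^2$. Viewed as functions of $\Omega^2$, the coefficients $Q$ and $c$ have the derivatives $-rc$ and $-m\omega/(2r\Omega^3)$. So the first relation in~\eqref{eq:two} implies
\[
\pa_s^kQ\equiv2\pi c\,\Hi\Theta,\qquad\pa_s^kc\equiv\frac{\pi m\omega}{r^2\Omega^3}\,\Hi\Theta\pmod{H^1}.
\]
For $g\in H^2$ the commutator $[\Hi,g]$ maps $L^2$ to $H^1$, because its symbol vanishes unless $g$ carries the larger frequency. We differentiate the second relation in~\eqref{eq:two} $k$ times and use $P\in H^{k+1}$ to find
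\[
2\pi cP\,\Hi\Theta\equiv2\pi cP\,\Hi\Theta+\frac{2\pi^2m\omega\,\Sigma P}{r^2\Omega^3}\,\Hi^2\Theta\pmod{H^1}.
\]
Since $\Hi^2=-1$ and $m\omega\ne0$, we conclude that $P\Theta\in H^1$.

\emph{Step 4. Conclusion.}
Thus $\Sigma\in H^{k+1}$ wherever $P\ne0$, and roughness forces $P=0$ on $J$. One of the continuous functions $f_i$ then vanishes on an interval, and so does $\lambda f_i=Vf_i$. The function $u=r^{-1/2}f_ie^{im\phi}\in L^2(\R^2)$ therefore satisfies $u=\Lambda u=0$ on an annulus. By~\cite[Thm.~1.2]{GSU}, an $L^2$ function $u$ with $u=\Lambda u=0$ on a non-empty open set vanishes identically. This contradicts $f_i\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:generic}]
By Corollary~\ref{C:eigen}, $\mathcal B_{m,n}$ is closed under convergence of $S$ in $C^\infty$ and under convergence of $\zeta$ in $H^k$. It suffices to find, for all $\Sigma_*$ and $k\ge3$, arbitrarily small $\zeta\in H^k$ with $\Sigma_*+\zeta\notin\mathcal B_{m,n}$. Indeed, by closedness $\zeta$ can then be replaced by a nearby element of $C_c^\infty(J)$, and $k$ is arbitrary.

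Choose a rough $\Sigma_0$ as close to $\Sigma_*$ in $H^k$ as we wish. For instance, add to $\Sigma_*$ the lacunary series $\sum_j2^{-j(k+1/2)}\cos(2^jr)$, multiplied by a small smooth function that is positive on $J$ and zero elsewhere.

\emph{Step 1. Reduction to finitely many parameters.}
For a point of $Z$ let $\Psi:=\Nu\oplus\R\psi$, with $\psi$ from Proposition~\ref{P:extra}. We claim that there are a finite-dimensional space $E\subset C_c^\infty(J)$ and a neighbourhood $U$ of $\Sigma_0$ in $\Sigma_0+E$ with the following property. At every point of $Z_U:=Z\cap(\R\times U)$,
\begin{equation}\label{eq:onto}
\text{for all non-zero $v\in\Nu$ and $f\in\Psi$ there is $\zeta\in E$ with }\textstyle\int vf\,\dot V[\zeta]\ne0 .
\end{equation}
Let $E_1\subset E_2\subset\dots$ be finite-dimensional subspaces whose union is $H^k$-dense in $C_c^\infty(J)$. If the claim is false, there are $(\omega_j,\Sigma_j)\in Z$ with $\Sigma_j\to\Sigma_0$ in $H^k$, and unit vectors $v_j,f_j$ for which the integral vanishes on $E_j$. By Corollary~\ref{C:eigen} and Proposition~\ref{P:extra}, $\int_0^1s^{-1/2}f_j^2$ is bounded. Lemma~\ref{L:compact} and Corollary~\ref{C:eigen} give a subsequence along which $\omega_j$ converges and $f_j$, $v_j$, and $\varrho_0v_j$ converge in $L^2$. The limits contradict Lemma~\ref{L:rough} for $\Sigma_0$.

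\emph{Step 2. A plane of destructive directions.}
Fix $z_0\in Z_U$ and let $d:=\dim\Nu$. For $\zeta\in E$ define
\[
M(\zeta)\colon\Nu\to\Psi^*\cong\R^{d+1},\qquad (M(\zeta)v)(f):=\int vf\,\dot V[\zeta]\,ds .
\]
By~\eqref{eq:onto}, $\zeta\mapsto M(\zeta)v$ is onto for each $v\neq0$. Hence the map
\[
E^2\times\mathbb S^1\times\mathbb S^{d-1}\ni(\zeta_1,\zeta_2,\vartheta,v)\mapsto M(\zeta_1\cos\vartheta+\zeta_2\sin\vartheta)v\in\R^{d+1}
\]
is a submersion. Its zero set is a manifold of dimension $2\dim E-1$ and projects to a null set in $E^2$. A pair $(\zeta_1,\zeta_2)$ outside this null set spans a plane $\mathcal P\subset E$ such that $M(\zeta)$ is injective for all $\zeta\in\mathcal P\setminus\{0\}$. We regard $\mathcal P$ as a subspace of $\R\times E$, on which we fix a Euclidean norm.

Suppose that $z_j\in Z_U\setminus\{z_0\}$ tend to $z_0$ and that $(z_j-z_0)/|z_j-z_0|\to\zeta\in\mathcal P$. Let $V_j$ be the potentials at $z_j$, and let $v_j$ be normalised eigenfunctions. Then $Tv_j=(V_j-V)v_j$, so Lemma~\ref{L:green}(b) gives
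\[
\int f\,(V_j-V)\,v_j\,ds=0\qquad\text{for all }f\in\Psi .
\]
We divide by $|z_j-z_0|$ and pass to the limit with Corollary~\ref{C:eigen}. This yields $M(\zeta)v=0$ for some $v\ne0$, a contradiction. Hence there is $\gamma>0$ such that
\begin{equation}\label{eq:cone}
\operatorname{dist}(z-z_0,\mathcal P)\ge\gamma|z-z_0|\qquad\text{for all }z\in Z_U\text{ with }|z-z_0|<\gamma .
\end{equation}

\emph{Step 3. Conclusion.}
After decreasing $\gamma$, we may assume that $\gamma$ is rational and that $\mathcal P$ belongs to a fixed countable dense family of planes. Thus $Z_U$ is a countable union of sets, each of which has a common pair $(\gamma,\mathcal P)$ and diameter less than $\gamma$. By~\eqref{eq:cone}, on each such set the orthogonal projection to $\mathcal P^\perp$ has a Lipschitz inverse. As $\dim\mathcal P^\perp=\dim E-1$, the projection of $Z_U$ to $U$ has Lebesgue measure zero. So $U$ contains densities outside $\mathcal B_{m,n}$ arbitrarily close to $\Sigma_0$.
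\end{proof}

\section{Gap analysis}\label{S:gap}

\subsection{Finitely many warp modes}

\begin{prop}\label{P:finite}
Let $\alpha>2$ and $m=1$, and let the disc be isolated. Then the eigenvalues in $[\omega_-,\omega_+]$ have finite total multiplicity.
\end{prop}

\begin{proof}
At $r=1$ we have $W_{\omega_\pm}=0$ and $\pa_rW_{\omega_\pm}=\mp2\mu\,\pa_r\Omega-\pa_rN>0$, by Lemma~\ref{L:steady}(c). So $W_{\omega_\pm}\le0$ near the edge, and
\[
\fl_{\omega_\pm}[f]\ge\langle\lambda_1(D)f,f\rangle-C\int_0^\infty e^{-s}|f|^2ds .
\]
The last term is compact on $L^2_+\cap H^{1/2}$. Hence every subspace on which $\fl_{\omega_\pm}\le0$ is finite-dimensional.

Take $\omega_*$ from Lemma~\ref{L:pos}. It lies in the gap by Lemma~\ref{L:ess}. Let $z:=\omega_\pm-\omega_*$, and consider the span of the eigenvectors of $\A$ with eigenvalues between $0$ and $z$, including $z$. On this span the left-hand side of~\eqref{eq:frame} is non-positive. Therefore $(f,g)\mapsto f$ is injective on it, and $\fl_{\omega_\pm}\le0$ on the image.
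\end{proof}

\subsection{An instability criterion}

We call a real eigenvalue $\omega$ \emph{slow} if $\langle(\omega-m\Omega)f,f\rangle_H<0$ for all its eigenfunctions $f$.

We use the following theorem of Pontryagin~\cite{Po}, see also~\cite[Ch.~IX]{Bo}. Let a Hermitian form on a Hilbert space be given by a bounded invertible operator whose negative spectral subspace has dimension $\kappa<\infty$. Then every bounded operator that is self-adjoint for this form has an invariant subspace of dimension $\kappa$ on which the form is non-positive. By Lemma~\ref{L:ess}, the theorem applies to $\A^{-1}$ and $[\cdot,\cdot]$ whenever $\omega_*$ lies in the gap and is not an eigenvalue. In that case $\kappa$ is the Morse index of $\fl_{\omega_*}$.

\begin{prop}\label{P:criterion}
Suppose that every real eigenvalue $\omega\le\omega_+$ is slow and that $\fl_{\omega_+}[g]<0$ for some $g\in\V_m$. Then there is a growing mode or an eigenvalue in $(\omega_+,\infty)$.
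\end{prop}

\begin{proof}
First take any $\omega_*$ in the gap that is not an eigenvalue. By~\eqref{eq:krein}, the energy is negative definite on each eigenspace with $\omega\in(\omega_*,\omega_+]$. These eigenspaces are mutually orthogonal for $[\cdot,\cdot]$, so their total dimension is at most $\kappa$. In particular $d:=\dim\ker L_m(\omega_+)$ is finite, and $[\omega_+-\eps,\omega_+)$ contains no eigenvalue for small $\eps$.

Now choose $\omega_*:=\omega_+-\eps$. Then
\[
\fl_{\omega_*}[f]=\fl_{\omega_+}[f]+2\eps\langle(\omega_+-m\Omega)f,f\rangle_H-\eps^2\|f\|_H^2 .
\]
For $v\in\ker L_m(\omega_+)$ and $a\in\mathbb C$, this gives
\[
\fl_{\omega_*}[v+ag]\le-c|a|^2-c\eps\|v\|_H^2+C\eps|a|\big(\|v\|_H+|a|\big).
\]
The right-hand side is negative definite for small $\eps$, so $\kappa\ge d+1$. Let $\mathcal F$ be an invariant non-positive subspace of dimension $\kappa$.

Suppose that all eigenvalues are real and at most $\omega_+$. By~\eqref{eq:krein}, eigenvectors with $\omega<\omega_*$ have positive energy and do not lie in $\mathcal F$. So $\eps$ is the only eigenvalue of $\A|_{\mathcal F}$. It has no Jordan chain, since an eigenvector of the form $X=(\A-\eps)\tilde X$ would have $[X,X]=[\tilde X,(\A-\eps)X]=0$. Thus $\dim\mathcal F\le d$, a contradiction.

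Finally, $\lambda_m(D)$, $\varrho$, $\Omega$, and $N$ are real, so non-real eigenvalues occur in conjugate pairs.
\end{proof}

\subsection{The sign of modes in the gap}

Let $M_\Sigma:=\int\Sigma\,dx$, let $S_e:=\max_{1/e\le r\le1}S(r^2)$, and put $\theta:=m(\Omega-\Omega_e)$.

\begin{lemma}\label{L:slow}
For $\alpha>2$ and $C_1\ge1$ there is $c_1>0$ such that the following conditions imply that every real eigenvalue $\omega\le\omega_+$ is slow.
\begin{enumerate}
\item[(i)] $C_1^{-1}\le\mu\le C_1$, \ $\Omega-\Omega_e\ge C_1^{-1}\min\{s,1\}$, \ and $|\pa_s\Omega|\le C_1$ for $s\le1$.
\item[(ii)] Wherever $\theta\le\frac32\mu$, we have $s<1$ and $N\ge\mu^2-\frac14\mu\theta$.
\item[(iii)] $S_e(S_e+M_\Sigma)\le c_1m^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be an eigenfunction with $\|f\|_H=1$, and put $\varpi:=\omega-m\Omega$. If $\omega\le m\Omega_e$, then $\varpi<0$ for all $s>0$ and we are done. Otherwise $\varpi=z-\theta$ with $0<z\le\mu$. We show that little of $f$ lives in the region where $\varpi\ge-\mu/4$. Constants depend only on $\alpha$ and $C_1$.

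Let $\tilde\chi:=\chi(-4\varpi/\mu)$ and $G:=\tilde\chi\,(\theta+\tau)^{-1/2}$ with $\tau>0$, extended by a constant to $s<0$. On the support of $\tilde\chi$ we have $\varpi\ge-\mu/2$, hence $\theta\le\frac32\mu$. By (ii), on this set
\[
-W_\omega\ge(\mu-\varpi)(\mu+\varpi)-\tfrac14\mu\theta\ge\tfrac14\mu\theta .
\]
Formula~\eqref{eq:kernel} gives the localisation identity (cf.~\cite{LY})
\[
\Re\langle\lambda f,G^2f\rangle=\langle\lambda Gf,Gf\rangle-\frac12\iint\mathsf k_m(s-t)\big(G(s)-G(t)\big)^2f(s)\bar f(t)\,ds\,dt .
\]
We test the mode equation with $G^2f$ and use $\lambda\ge0$ to obtain
\begin{equation}\label{eq:ims}
\frac\mu4\int\varrho\,\tilde\chi^2\frac\theta{\theta+\tau}|f|^2\le\iint_{0<s<t}\mathsf k_0(t-s)\big(G(s)-G(t)\big)^2|f(s)f(t)|\,ds\,dt .
\end{equation}

By (i) and (ii), $G$ vanishes for $s\ge1$, and $|G|+s|G'|\le C(ms)^{-1/2}$ uniformly in $\tau$. Distinguishing the cases $t\le2s$ and $t>2s$, we find that the kernel in~\eqref{eq:ims} is at most $C\mathsf k_*(t)/(ms)$. It vanishes for $s\ge1$. Moreover $1/\varrho\le CS_es^\alpha$ for $s\le1$, and $\int_1^\infty e^{-3t}\varrho^{-1}dt\le M_\Sigma$. By Cauchy--Schwarz, the square of the right-hand side of~\eqref{eq:ims} is at most
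\[
\frac C{m^2}\int_0^\infty\frac{\mathsf k_*(t)^2}{\varrho(t)}\int_0^{\min\{t,1\}}\frac{ds}{s^2\varrho(s)}\,dt
\le\frac C{m^2}\Big(S_e^2\int_0^1t^{2\alpha-5}dt+S_eM_\Sigma\Big)\le Cc_1 .
\]
Here we used $\alpha>2$ and (iii). Letting $\tau\to0$ and taking $c_1$ small gives $\int\varrho\tilde\chi^2|f|^2\le\frac16$. Since $\varpi\le\mu$ everywhere and $\varpi\le-\mu/4$ where $\tilde\chi\ne1$, we conclude that $\langle\varpi f,f\rangle_H\le\frac\mu6-\frac56\cdot\frac\mu4<0$.
\end{proof}

\section{Proof of the main theorems}\label{S:main}

\begin{proof}[Proof of Theorem~\ref{T:1}]
For $m=1$ we choose $\omega_*$ as in Lemma~\ref{L:pos}. Warps then correspond to orbits of the unitary group $e^{-it\A}$, and data in the pure point subspace give oscillatory warps.

(a) By Lemma~\ref{L:sharp}, $L_m(\omega)$ is a compact perturbation of the invertible operator $\K+1$, hence Fredholm. By~\eqref{eq:res}, $\A^{-1}$ is compact, so every warp is oscillatory. The function $t\mapsto\Sigma h(t)\in L^2$ is then almost periodic, and it tends to $0$ only if it vanishes identically.

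(b) The essential spectrum is given by Lemma~\ref{L:ess}. We show that $\A$ has no singular continuous spectrum. It suffices to consider the spectral measure of a vector $X_0=(f_0,g_0)$ with $f_0,g_0\in C_c^\infty(0,\infty)$, since such vectors are dense. Let
\[
X_\eps=(f_\eps,g_\eps):=(\A-z-i\eps)^{-1}X_0,\qquad z\in\R,\quad0<\eps<1.
\]
By the theorem of de la Vall\'ee Poussin~\cite[Sc.~3.4]{Te}, the singular part of the measure is carried by the set of $z$ for which $\Im[X_\eps,X_0]\to\infty$ as $\eps\to0$. Take such a $z$ with $\omega:=\omega_*+z\notin[\omega_-,\omega_+]$. Since $g_\eps=(z+i\eps)f_\eps+f_0$ and $X_0$ is smooth with compact support,
\[
c\,\eps\|f_\eps\|_{H^{1/2}}^2\le\eps[X_\eps,X_\eps]=\Im[X_\eps,X_0]\le C(1+\|f_\eps\|).
\]
Hence $\|f_\eps\|\to\infty$, and $v_\eps:=f_\eps/\|f_\eps\|$ satisfies $\eps\|v_\eps\|^2_{H^{1/2}}\to0$.

Let $T$ be the operator associated with the real frequency $\omega$. By~\eqref{eq:res},
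\[
Tv_\eps=F_\eps+\varrho\,(W_{\omega+i\eps}-W_\omega)v_\eps,\qquad\|F_\eps\|_{H^1}\to0 .
\]
So Proposition~\ref{P:decay} applies with $\beta=W_{\omega+i\eps}/W_\omega-1$, for which $|\beta|+|s\beta'|\le C\eps$ near the edge. For each fixed $\eta$ the last term in~\eqref{eq:decay} tends to $0$. Taking $\eta=\delta$ and using Lemma~\ref{L:compact}, we find a sequence $v_\eps\to v$ in $L^2$ with $v\in\Nu^\sharp$ and $\|v\|=1$. Letting first $\eps\to0$ and then $\eta\to0$ in~\eqref{eq:decay} gives $\varrho_0v\in L^2$. By Lemma~\ref{L:green}(a), $\omega$ is an eigenvalue.

The eigenvalues of $\A$ are countable, and by Lemma~\ref{L:ess} so is the spectrum that corresponds to $[\omega_-,\omega_+]$. The singular part of the measure is therefore pure point.

For $X$ in the absolutely continuous subspace, $e^{-it\A}X\rightharpoonup0$ as $t\to\pm\infty$ by the Riemann--Lebesgue lemma. The map $\V_1\ni h\mapsto\Sigma h\in L^2(\R^2)$ is compact, by~\eqref{eq:cpt} with $\beta=\Sigma$. So the corresponding warp disperses.

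Eigenvectors for distinct eigenvalues are orthogonal. By Corollary~\ref{C:eigen}, embedded eigenvalues therefore cannot accumulate outside $[\omega_-,\omega_+]$. Hence the absolutely continuous spectrum fills the essential spectrum, and the absolutely continuous subspace has infinite dimension.

(c) Let $\mathcal G_\alpha$ consist of those $S\in\mathcal U_\alpha$ whose density lies in none of the sets $\mathcal B_{m,n}$. Apply Theorem~\ref{T:generic} and Baire's theorem.

(d) By Lemma~\ref{L:steady}(c), the frequency $0$ lies in the gap when $m=1$. So by (c) all eigenvalues lie in $[\omega_-,\omega_+]$, and Proposition~\ref{P:finite} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:2}]
Since $\omega_+>0$, a disc with $S\in\mathcal G_\alpha$ has no eigenvalue in $(\omega_+,\infty)$. By Proposition~\ref{P:criterion}, it suffices to verify conditions (i)--(iii) of Lemma~\ref{L:slow} and to find $g$ with $\fl_{\omega_+}[g]<0$.

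(a) Condition (i) follows from the assumptions and Lemma~\ref{L:steady}. Conditions (ii) and (iii) hold for large $m$, because $N$ is Lipschitz and $\theta\ge C_1^{-1}m\min\{s,1\}$. Fix $0\ne g\in C_c^\infty(0,\infty)$. For large $m$ we have $W_{\omega_+}=(\theta-\mu)^2-N\ge cm^2$ on its support, while $\langle\lambda_m(D)g,g\rangle\le Cm$. So $\fl_{\omega_+}[g]<0$ for large $m$.

(b) The required set $\mathcal O$ is constructed in Lemma~\ref{L:core}.
\end{proof}

\appendix
\section{Properties of the steady discs}\label{S:app}

\subsection{Proof of Lemma~\ref{L:steady}}

The density is compactly supported and lies in $C^\gamma(\R^2)$ for every non-integer $\gamma<\alpha$. The field $\nabla\Phi$ is a multiple of its Riesz transform. It therefore lies in $C^\gamma$, and it is smooth for $r<1$. This gives the continuity and $C^1$ statements. Since $\Sigma(e_1)=0$, the singular integral for $\Lambda$ gives $N(1)=\mu^2$.

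Let $\Sigma$ be nonincreasing, and let $\vartheta$ be the angle between $x$ and $y$. For $x\ne0$,
\[
\pa_r\Phi(x)=-\int\pa_r\Sigma(y)\,\frac{\cos\vartheta}{|x-y|}\,dy>0,
\]
because the angular integral is positive. At the origin, $\pa_r\Phi/r=\pi\Lambda\Sigma(0)>0$.

For the weighted bounds, let $d:=1-|x|$ and split $\Sigma=\Sigma_1+\Sigma_2$ with a cut-off. We arrange that $\Sigma_1$ is supported in $\{|y-x|\le d/2\}$ with $|\nabla^i\Sigma_1|\le Cd^{\alpha-i}$, and that $\Sigma_2$ vanishes for $|y-x|\le d/4$. By scaling, the contribution of $\Sigma_1$ to $\nabla^{j+2}\Phi(x)$ is $O(d^{\alpha-1-j})$. Since $|\Sigma_2(y)|\le C|x-y|^\alpha$, the contribution of $\Sigma_2$ is at most $C\int_{d/4}^2t^{\alpha-2-j}dt\le Cd^{-j}$. This proves (b). The potential $\Phi$ is linear in $S$ and all bounds involve finitely many derivatives of $S$, which gives the continuous dependence.

For (c), the Legendre expansion of $|x-y|^{-1}$ gives
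\[
\Phi=-\sum_{n\text{ odd}}a_nr^{-n}\quad\text{for }r>1,\qquad a_n=\mathsf P_{n-1}(0)^2\int\Sigma(y)|y|^{n-1}dy>0,
\]
where $\mathsf P_j$ are the Legendre polynomials. As $\Phi\in C^3$, the series for the first three derivatives remain valid at $r=1$ by monotone convergence. In particular $\Omega_e^2=\sum na_n$. Let a bar denote the mean with respect to the weights $na_n/\Omega_e^2$. At $r=1$ we have
\[
\mu^2=\Omega_e^2\,\overline n,\qquad-\pa_r(\Omega^2)=\Omega_e^2(\overline n+2),\qquad-\pa_rN=\Omega_e^2\,\overline{n(n+2)}\ge\Omega_e^2\,\overline n(\overline n+2).
\]
Since $\overline n>1$, we get $\mu>\Omega_e$ and $2\mu|\pa_r\Omega|=\Omega_e^2\,\overline n^{1/2}(\overline n+2)<-\pa_rN$.\qed

\subsection{Centrally concentrated discs}

\begin{lemma}\label{L:core}
Let $\alpha>2$ and consider isolated discs. There is a non-empty open set $\mathcal O\subset\mathcal U_\alpha$ of discs with decreasing density such that, for all $S\in\mathcal O$ and $m\ge2$, conditions (i)--(iii) of Lemma~\ref{L:slow} hold and $\fl_{\omega_+}$ takes a negative value.
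\end{lemma}

\begin{proof}
Let $\Sigma_c$ be a smooth nonincreasing function of $r^2$ with support in $\{r<1\}$ and mass $1$. For small $a,\eps>0$ put
\[
\Sigma(x):=a^{-2}\Sigma_c(x/a)+\eps(1-r^2)_+^\alpha .
\]
This density has the form~\eqref{eq:Sigma} and satisfies $(1-t)\frac{dS}{dt}-\alpha S\le-\alpha\eps$ for $t\in[0,1]$. So it is decreasing, and so are all nearby densities.

By the proof of Lemma~\ref{L:steady}(a), the squared angular velocity generated by $\Sigma_c$ is positive on $[0,\infty)$. It is asymptotic to $r^{-3}$ at infinity. By scaling, $\Omega^2\ge c(a+r)^{-3}$. We can thus fix $r_0<\frac15$ such that $\Omega\ge10$ on $[0,r_0]$ whenever $a\le r_0$. On $[r_0,1]$, both $\Omega^2$ and $N$ converge in $C^1$ to $r^{-3}=e^{3s}$ as $(a,\eps)\to0$. In particular $\Omega_e,\mu\to1$.

For small $a$ and $\eps$, condition (i) therefore holds with a constant $C_1$ independent of $a$ and $\eps$. If $m\ge2$ and $\theta\le\frac32\mu$, then $\Omega\le\Omega_e+\frac34\mu<2$. This forces $s<\frac12$, where $\pa_sN>0$ and hence $N\ge\mu^2$. So (ii) holds. Condition (iii) holds for small $\eps$, because $S_e=\eps$ and $M_\Sigma\le2$.

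Finally, fix $0\ne g\in C_c^\infty$ supported where $5<r^{-3/2}<6$. On its support, for all $m\ge2$ and small $a,\eps$,
\[
W_{\omega_+}=(\theta-\mu)^2-N\ge m^2\Big(\big(\Omega-\Omega_e-\tfrac\mu2\big)^2-\tfrac N4\Big)\ge m^2,\qquad\varrho\ge\frac c\eps .
\]
Hence $\fl_{\omega_+}[g]\le Cm-cm^2/\eps<0$ for small $\eps$.

Each conclusion was derived from finitely many inequalities that do not involve $m$ and can be taken to be strict. By Lemma~\ref{L:steady} they persist in a neighbourhood $\mathcal O$ of $S$.
\end{proof}

\end{document}
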